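# A short proof of the Manin–Marcolli phase transition at the asymptotic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Marcolli showed that a partition function of error-correcting codes, weighted by Kolmogorov complexity, has a phase transition exactly at the asymptotic bound. We give a one-page proof from the definitions. It uses no structure theory of code points and no theorem about Kolmogorov complexity. It covers the critical temperature itself, whether or not that number is computable. We also give a short proof of their companion result that the asymptotic bound can be plotted with a complexity oracle.

## 1. The theorem

### Codes

Fix an alphabet $A$ with $q\ge 2$ letters. A *code* of length $n$ is a nonempty set $C\subset A^n$. Let $k=\lfloor\log_q|C|\rfloor$, and let $d$ be the least Hamming distance between distinct words of $C$, with $d=0$ if $|C|=1$. The *code point* of $C$ is
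$$(R(C),\delta(C))=(k/n,\ d/n).$$

Let $U\subset[0,1]^2$ be the closed set of limits of code points along sequences of codes whose lengths tend to infinity. This is also the set of accumulation points of code points: there are finitely many codes of each length, and appending a fixed letter to all words slightly moves any nonzero code point. The origin belongs to both sets.

The *asymptotic bound* $\alpha_q$, introduced by Manin [2], is the upper boundary of $U$. It is continuous, it decreases strictly from $1$ to $0$ on $[0,1-1/q]$ and then vanishes, and $U=\{(R,\delta)\in[0,1]^2:R\le\alpha_q(\delta)\}$. Its inverse function is therefore
$$\beta_q(R)=\max\{\delta:(R,\delta)\in U\},\qquad 0<R<1. \tag{1}$$
One may take (1) as the definition of $\beta_q$. The proof of Theorem 1 uses none of the listed properties of $\alpha_q$.

### Complexity

Let $u$ be an optimal partial computable map from the positive integers onto the set of codes. The (exponential) Kolmogorov complexity of $C$ is $K(C)=\min\{m:u(m)=C\}$. We use two facts.

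* **(K1)** The values $K(C)$ are distinct positive integers. This holds because $u(K(C))=C$.
* **(K2)** For every partial computable map $f$ from positive integers to codes, there is an integer $c\ge1$ such that $K(f(m))\le cm$ whenever $f(m)$ is defined. This is the definition of optimality.

We also fix a computable listing of all codes without repetition. "The $m$-th code" of a set refers to this listing.

### Statement

Fix rational numbers $R,\Delta\in(0,1)$, and put
$$b=\beta_q(R),\qquad S_t=\{C: R(C)=R,\ \delta(C)\ge t\},\qquad Z(\beta)=\sum_{C\in S_\Delta}K(C)^{-\beta+\delta(C)-1}.$$

**Theorem 1** (Manin–Marcolli [1, Theorem 3.3.1]).

(i) *If $\Delta>b$, then $Z$ is real analytic on the whole real line.*

(ii) *If $\Delta<b$, then $Z$ is real analytic for $\beta>b$ and has no finite limit as $\beta\downarrow b$. In fact $Z(\beta)\to+\infty$.*

### Previous work

Manin's survey [4, §§2.5–2.6] calls this result "our principal theorem" and restates it without proof. The only proof I know of is the original one, for which I follow the arXiv version of [1]. It rests on three earlier results:

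1. Manin's theorem that rational points below the asymptotic bound come from infinitely many codes, while code points above it are isolated ([3], [1, Theorem 1.2]). This is derived from three "spoiling" operations and the shape of $U$.
2. The invariance of complexity under restriction to an infinite decidable subset [1, Lemma 3.2].
3. The two-sided comparison between complexity and rank in the Kolmogorov order, which reduces $\sum K^{-s}$ to $\zeta(s)$ [1, §§2.1, 3.1].

That argument also leaves a step to be supplied. Applied to $S_t$ for a rational $t\in[\Delta,b)$, these results give $Z(t)=\infty$, with constants that depend on $t$. They cannot simply be applied at $t=b$, since $b$ is not known to be rational or even computable. Divergence for all $\beta<b$ does not by itself give (ii). For example,
$$\sum_{m\ge2}m^{-1-(\beta-b)}(\log m)^{-2}$$
diverges for every $\beta<b$ but has a finite limit as $\beta\downarrow b$.

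### What is new

The proof below dispenses with all three results. It resizes a code once, compares with $\sum m^{-1-\varepsilon}$, and applies (K2) to a single function.

That function reads the threshold $t$ from the *length* of its input. One constant then serves all thresholds, and $Z(b)=\infty$ follows directly. The idea that a length can carry information is familiar from Martin-Löf's work on complexity oscillations [6]. The resizing is a one-step form of the classical spoiling of codes [2, 3].

Section 2 is the complete proof. Sections 3 and 4 are not needed for it. They give a rate of blow-up and the oracle result.

## 2. Proof of Theorem 1

**Step 1. The set $S_t$ is finite for $t>b$ and infinite for $0<t<b$.**

If $S_t$ is infinite, its codes have unbounded length. By compactness $U$ contains a point $(R,\delta)$ with $\delta\ge t$, so $t\le b$.

Now let $0<t<b$, and write $R=r/s$ with positive integers $r,s$. By (1) there is a sequence of codes with $n\to\infty$, $k/n\to R$ and $d/n\to b$. For each of them put $\ell=\lfloor k/r\rfloor$, so that $s\ell/n\to1$. Keep $q^{r\ell}$ of its words, and bring them to length $s\ell$ by deleting final letters or appending copies of a fixed letter. Any two of these words still differ in at least
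$$d-|n-s\ell|=(b-o(1))\,s\ell$$
places. For large $n$ they are therefore distinct, and they form a code of rate exactly $R$ and relative distance at least $t$. The lengths $s\ell$ tend to infinity, so $S_t$ is infinite.

**Step 2. Analyticity.**

If $\Delta>b$, then $Z$ is a finite sum of exponentials by Step 1. This proves (i).

For any $\Delta$, let $\varepsilon>0$ and let $\beta$ be complex with $\operatorname{Re}\beta> b+2\varepsilon$. Outside the finite set $S_{b+\varepsilon}$, the term indexed by $C$ has modulus at most $K(C)^{-1-\varepsilon}$. By (K1), these bounds have sum at most $\sum_m m^{-1-\varepsilon}<\infty$. The series thus converges uniformly on each such half-plane, so $Z$ is holomorphic for $\operatorname{Re}\beta>b$.

**Step 3. Blow-up at $b$.**

Assume $\Delta<b$. If a positive integer $L$ is written $1a_1\dots a_j$ in binary, let $t(L)$ be the binary fraction $0.a_1\dots a_j$. That is,
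$$t(L)=L/2^j-1\qquad(2^j\le L<2^{j+1}).$$
Define
$$f(m)=\text{the $m$-th code of }S_{t(L)}\qquad(2^L\le m<2^{L+1}),$$
whenever that code exists. A search through the listing computes $f$. By (K2), $K(f(m))\le cm$ for a single constant $c\ge1$.

Take any $j\ge1$ with $2^{-j}\le b-\Delta$. As $L$ runs through $[2^j,2^{j+1})$, the number $t(L)$ runs through all multiples of $2^{-j}$ in $[0,1)$. Choose $L$ in this range with
$$b-2^{-j}\le t(L)<b.$$
Then $S_{t(L)}\subset S_\Delta$, and $S_{t(L)}$ is infinite by Step 1. Hence
$$E_j=\{f(m):2^L\le m<2^{L+1}\}$$
consists of $2^L$ distinct codes of $S_\Delta$.

Each $C\in E_j$ has $K(C)\le c\,2^{L+1}$ and $\delta(C)\ge b-2^{-j}$. Since $(L+1)2^{-j}\le2$, its term in $Z(b)$ satisfies
$$K(C)^{-b+\delta(C)-1}\ \ge\ \bigl(c\,2^{L+1}\bigr)^{-1-2^{-j}}\ \ge\ \frac{2^{-L}}{8c^2}. \tag{2}$$

So $E_j$ contributes at least $1/(8c^2)$ to $Z(b)$. All its codes have position at least $2^L$ in the listing, and $L\ge 2^j$ can be arbitrarily large. Thus every tail of the series $Z(b)$ is at least $1/(8c^2)$, and $Z(b)=\infty$.

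By monotone convergence, $Z(\beta)\to Z(b)=\infty$ as $\beta\downarrow b$. This proves (ii). ∎

## 3. Two by-products

**A rate of blow-up.** *If $\Delta<b$, there is $\gamma>0$ such that*
$$Z(\beta)\ge\gamma\log\frac1{\beta-b}$$
*for all $\beta>b$ sufficiently close to $b$.*

*Proof.* Use the sets $E_j$ with $j$ even and $\beta-b\le2^{-j}\le b-\Delta$. There are $\frac12\log_2\frac1{\beta-b}-O(1)$ of them. As in (2), each code in $E_j$ contributes to $Z(\beta)$ at least
$$\bigl(c\,2^{L+1}\bigr)^{-1-2^{1-j}}\ge \frac{2^{-L}}{32c^2}.$$
The sizes of the earlier sets $E_{j-2},E_{j-4},\dots$ are distinct powers of two below $2^{2^{j-1}}$. Their total size is thus less than $2^{2^{j-1}}\le2^{L-1}$. At least half of $E_j$ is therefore new, and each $j$ adds at least $1/(64c^2)$. ∎

**Linear codes.** The same proof works for linear codes over $\mathbf F_q$, with their own asymptotic bound. In Step 1, keep a subspace of dimension $r\ell$ and pad with zeros.

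## 4. Plotting the bound with a complexity oracle

Let $C_1,C_2,\dots$ be all codes in order of increasing $K$, and suppose that an oracle supplies this list. Manin and Marcolli [1, §2] use it to enumerate the code points of finite multiplicity and to draw successive approximations to $\alpha_q$; see also [5, §2]. Here the *multiplicity* of a point is the number of codes having it as their code point.

This is the sense in which [1] makes the bound computable with an oracle. Their procedure supplies no bound on the error at a given stage, and none is claimed here.

Parts (a) and (b) below recover their result, using their idea that the oracle makes searches finite. Part (a) no longer passes through multiplicities. Part (c) makes precise a picture described in the introduction of [1]: to see $U$, it is enough to plot the oracle's output.

**Theorem 2.**

(a) *With the oracle one can compute finite unions of dyadic squares $U_1\supset U_2\supset\cdots$ whose intersection is $U$. Their upper boundaries are step functions that decrease uniformly to $\alpha_q$.*

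(b) *With the oracle one can decide, given a rational point $y$ and an integer $h\ge1$, whether $y$ has multiplicity at least $h$. In particular, one can enumerate the code points of finite multiplicity and compute the lists $A_m,B_m$ of* [1, §2.3].

(c) *The set of code points of $C_n,C_{n+1},\dots,C_{n^2}$ converges to $U$ in the Hausdorff metric as $n\to\infty$.*

*Proof.* By (K1), $i\le K(C_i)$. So (K2) gives, for each partial computable $f$, a constant $c$ such that
$$f(m)\in\{C_1,\dots,C_{cm}\}\quad\text{whenever $f(m)$ is defined.} \tag{3}$$
Let $T_1,T_2,\dots$ be any uniformly decidable family of sets of codes, and let $f(m)$ be the first code of $T_m$. By (3), $T_m$ is nonempty exactly when it contains one of $C_1,\dots,C_{cm}$. Hence the oracle decides which members of the family are nonempty. As in [1], the constant $c$ is built into the algorithm.

(a) Divide $[0,1]^2$ into closed squares of side $2^{-n}$. Let $U_n$ be the union of those that contain the code point of some code of length at least $n$. By the preceding paragraph, the oracle computes $U_n$.

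These compact sets decrease, and their intersection is $U$ by the definition of $U$. For $\varepsilon>0$, the sets $U_n\cap\{R\ge\alpha_q(\delta)+\varepsilon\}$ are compact because $\alpha_q$ is continuous. They decrease and have empty intersection, so they are eventually empty. This is uniform convergence.

(b) Apply the same test to the set of codes that have code point $y$ and are preceded in the computable listing by $h-1$ other such codes. This set is decidable uniformly in $(y,h)$.

(c) The least length among $C_n,\dots,C_{n^2}$ tends to infinity. By compactness, their code points eventually lie in any given neighbourhood of $U$.

Conversely, cover $U$ by finitely many open rational squares of side less than $\varepsilon$, each meeting $U$. Fix one of them. Infinitely many codes have their code point in it; let $f(m)$ be the $m$-th. By (3), the $n$ distinct codes $f(1),\dots,f(n)$ lie among $C_1,\dots,C_{cn}$. One of them is therefore $C_i$ with $n\le i\le cn$, and $cn\le n^2$ once $n\ge c$. So for large $n$ every square of the cover contains a plotted point. ∎
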